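\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{\textbf{A}\hspace{-3pt}}
\newcommand{\A}[1]{\textbf{A\ref{#1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\n}{\mathrm n}
\newcommand{\Refl}{\mathrm R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sY}{\mathsf Y}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
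\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Geometric ergodicity of the BPS: a characterization]{A characterization of geometric ergodicity\\ for the Bouncy Particle Sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bouncy Particle Sampler (BPS) is a piecewise deterministic Markov process designed to sample from a density $e^{-U}$ on $\R^d$. For every $C^1$ potential, we show that its geometric ergodicity is equivalent to exponential decay in $L^2$, and to one functional inequality in which neither the refreshment rate nor the velocity distribution appears. If $U$ is semiconvex, or if its Hessian is small compared with $1+|\nabla U|^2$ at infinity, this inequality is equivalent to the Poincar\'e inequality. The equivalence fails when the Hessian is only $O(|\nabla U|^2)$. We also obtain sufficient conditions that involve no second derivative, explicit Lyapunov functions for bounded velocities, and an explicit necessary and sufficient condition in dimension one.
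\end{abstract}

\maketitle

\section{Introduction}

Markov chain Monte Carlo methods approximate a probability measure
\[
\pi(\dd x)=e^{-U(x)}\,\dd x\quad\text{on }\R^d
\]
by simulating a Markov process that leaves it invariant. Kinetic methods add a velocity to the position, so that the process keeps its direction for a while and does not explore the space diffusively. The Bouncy Particle Sampler (BPS) \cite{PdW,BVD} is one of them. Its trajectories are piecewise linear. The velocity is occasionally reflected on the level sets of $U$, and it is redrawn at rate $\lambda$ from a distribution $\mu$.

Exponential convergence of the BPS has been proved by Lyapunov functions \cite{DBD,DGM} and by $L^2$ hypocoercivity \cite{ADNR,LW,EGHLM}. These results are sufficient conditions. They all restrict the Hessian of $U$ and the tails of $\mu$, and some restrict $\lambda$ as well. For the overdamped Langevin diffusion the picture is simpler: it is geometrically ergodic exactly when $\pi$ satisfies a Poincar\'e inequality. One would like the same statement for the BPS, whatever $\lambda$ and $\mu$.

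This paper determines how much of that statement is true. The independence of $\lambda$ and $\mu$ holds for every $C^1$ potential, and so does the necessity of the Poincar\'e inequality. Its sufficiency is false in general. It holds for semiconvex potentials, and under a bound $\|\nabla^2U\|\le\theta|\nabla U|^2+\Lambda$ with $\theta$ of order $1/d$. For $d\ge2$, both the exponent $2$ and the order $1/d$ are optimal. The starting point is that the positions at the refreshment times form a \emph{reversible} Markov chain, whose Dirichlet forms for different $(\lambda,\mu)$ can be compared.

Section~\ref{sec:main} defines the process, states the results and compares them with earlier work. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:misc} solves the one-dimensional case and constructs the counterexample. Three classical theorems that we use are stated in the Appendix.

\subsection*{Notations}
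We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix and $a_\pm=\max(\pm a,0)$. The uniform probability on the unit sphere $\mathbb S$ of $\R^d$ is $\sigma$. The space $C_b^1$ consists of the bounded $C^1$ functions with bounded gradient. The norm $\|\cdot\|_p$ is the $L^p$ norm for the invariant measure of the process under consideration. For a signed measure $\nu$, we set $\|\nu\|_V=\sup_{|f|\le V}|\nu(f)|$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Geometric convergence of the BPS}\label{sec:main}

\subsection{Presentation of the BPS}
The following assumption is in force throughout.

\begin{assumption}\label{A:base}
$U\in C^1(\R^d)$ and $\int e^{-U}=1$. The rate $\lambda$ is positive, and $\mu\ne\delta_0$ is a probability measure on $\R^d$ that is invariant under orthogonal maps.
\end{assumption}

Let $\sY$ be the support of $\mu$, $\sE=\R^d\times\sY$ and $\tpi=\pi\otimes\mu$. Put $\n=\nabla U/|\nabla U|$, with $\n=0$ where $\nabla U=0$, and
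\[
\Refl(x,y)=y-2\ps{y}{\n(x)}\,\n(x).
\]
The BPS $Z_t=(X_t,Y_t)$ moves according to $\dot X_t=Y_t$, and its velocity jumps in two ways. At rate $\ps{Y_t}{\nabla U(X_t)}_+$ it \emph{bounces} to $\Refl(X_t,Y_t)$. At the times $S_1<S_2<\cdots$ of a Poisson process of rate $\lambda$ it is \emph{refreshed}, that is, replaced by an independent sample of $\mu$. We set $S_0=0$. The speed is constant between refreshments, so the process does not explode. Its semigroup $(P_t)$ leaves $\tpi$ invariant (Section~\ref{sec:reversal}). The process without refreshments will be called a \emph{flight}.

Let $V:\sE\to[1,\infty]$ satisfy $\tpi(V)<\infty$. The BPS is \emph{$V$-uniformly geometrically ergodic} if there are $C,\rho>0$ such that
\begin{equation}\label{eq:ge}
\|P_t(z,\cdot)-\tpi\|_V\le Ce^{-\rho t}V(z)\qquad\text{for all $t\ge0$, whenever }V(z)<\infty .
\end{equation}
It is \emph{geometrically ergodic} if this holds for some $V$. As is usual \cite{RR}, $V$ may be infinite on a $\tpi$-null set of starting points.

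\subsection{Main results}
We begin with concrete criteria, and then state the general theorem behind them. Recall that $\pi$ satisfies a Poincar\'e inequality if
\begin{equation}\label{eq:P}\tag{P}
\Var_\pi(f)\le C\int|\nabla f|^2\,\dd\pi\qquad\text{for all }f\in C_b^1 .
\end{equation}

\begin{assumption}\label{A:curv}
For some $\Lambda\ge0$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The function $x\mapsto U(x)+\Lambda|x|^2/2$ is convex.
\item $U\in C^2$ and $\|\nabla^2U\|\le\theta|\nabla U|^2+\Lambda$ for some $0\le\theta<(1+\sqrt{d+1})^{-2}$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:poincare}
Assume \A{A:base} and \A{A:curv}. The BPS is geometrically ergodic if and only if $\pi$ satisfies \eqref{eq:P}.
\end{theorem}

The proof is given in Section~\ref{sec:pf-poincare}. The next condition does not involve second derivatives of $U$.

\begin{assumption}\label{A:field}
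There is a bounded $C^1$ vector field $F$ with bounded derivative such that
\[
\liminf_{|x|\to\infty}\ \{\ps{F(x)}{\nabla U(x)}-\dv F(x)\}>0 .
\]
\end{assumption}

\begin{theorem}\label{th:field}
Under \A{A:base} and \A{A:field}, the BPS is geometrically ergodic. Moreover, \A{A:field} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\liminf_{|x|\to\infty}\ps{x/|x|}{\nabla U(x)}>0$. This includes every convex $U$.
\item $U\in C^2$, $\liminf_{|x|\to\infty}|\nabla U|>0$ and $\limsup_{|x|\to\infty}\|\nabla^2U\|/|\nabla U|^2<1/d$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:pf-field}. The Hessian bounds in \A{A:curv}(b) and in Theorem~\ref{th:field}(b) are optimal up to a universal factor, as the following example from Section~\ref{sec:counter} shows.

\begin{proposition}\label{prop:counter}
For each $d\ge2$ there is a smooth potential $U$ such that $\pi$ satisfies \eqref{eq:P}, such that outside a compact set
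\[
|\nabla U|\ge c>0\qquad\text{and}\qquad\|\nabla^2U\|\le\frac{20}{2d-3}\,|\nabla U|^2 ,
\]
and for which the BPS is not geometrically ergodic for any choice of $\lambda$ and $\mu$.
\end{proposition}

For bounded velocities we can often exhibit a finite $V$, so that \eqref{eq:ge} holds from every starting point.

\begin{theorem}\label{th:explicit}
Assume \A{A:base} and that $\sY$ is bounded. In each of the following cases, the BPS is $V$-uniformly geometrically ergodic for all small enough $\kappa>0$.
\begin{enumerate}[label=(\alph*)]
\item $U\in C^2$ has a bounded Hessian, $\pi$ satisfies \eqref{eq:P}, and $V=e^{\kappa(U-\min U)}$.
\item $\liminf_{|x|\to\infty}|\nabla U|>0$, $\liminf_{|x|\to\infty}\ps{x/|x|}{\n(x)}>0$, and $V=e^{\kappa|x|}$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:pf-explicit}.

\medskip
The closest earlier result is that of Durmus, Guillin and Monmarch\'e \cite{DGM}, which extends \cite{DBD}. Each of their conditions A3--A7 implies $\liminf|\nabla U|>0$ and $\|\nabla^2U\|=o(|\nabla U|^2)$. Theorem~\ref{th:field}(b) therefore covers the potentials of their Theorems~1, 2 and~4. It needs no moment of $\mu$, no comparison between the derivatives of $U$ and powers of $U$, and no smallness of $\lambda$, which they require for exponential tails. Their general Theorem~5 assumes an inequality linking $U$, $\lambda$ and $\mu$. By Theorem~\ref{th:general} below, if it applies to one pair $(\lambda,\mu)$, then the BPS is geometrically ergodic for all pairs.

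The Lyapunov functions of \cite{DGM} are explicit and finite everywhere, which Theorems~\ref{th:poincare} and~\ref{th:field} do not provide. Theorem~\ref{th:explicit}(a) gives their function for every $\lambda$, under a hypothesis that is weaker than both their A3 and their A6 and is necessary when the Hessian is bounded. The angle condition in Theorem~\ref{th:explicit}(b) comes from the work of Jarner and Hansen \cite{JH} on the Metropolis algorithm. The radial condition in Theorem~\ref{th:field}(a) is a classical criterion for \eqref{eq:P}; see \cite{BBCG}.

In $L^2$, Andrieu, Durmus, N\"usken and Roussel \cite{ADNR} treat smooth potentials whose Hessian is bounded below, or is $O(1+|\nabla U|)$, under an upper bound on $\Delta U$ and a fourth moment of $\mu$. Lu and Wang \cite{LW} take $\mu$ Gaussian and assume \eqref{eq:P}, $\|\nabla^2U\|\le M(1+|\nabla U|)$ and a compact embedding. This approach is developed further in \cite{EGHLM,MN}, and convergence in entropy is studied in \cite{MW,LL}. These works give explicit rates, which we do not attempt. Under \A{A:curv}(a), the sufficiency of \eqref{eq:P} is close to their results, and our proof uses the same test function, which goes back to \cite{DMS}. A Hessian condition like \A{A:curv}(b) appears in \cite{CDHMM} in the study of Korn inequalities. A simple example beyond these Hessian conditions is, up to a constant,
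\[
U(x)=|x|^2+\int_0^{x_1}\sin(s^4)\,\dd s .
\]
Its Hessian has negative eigenvalues of order $|\nabla U|^3$, yet Theorems~\ref{th:field}(a) and~\ref{th:explicit}(b) apply.

\medskip
We now come to the general result. Let $\zeta_t=(\xi_t,\eta_t)$ be the flight with initial law $\pi\otimes\sigma$, and let $\bE$ be the corresponding expectation. For $f\in L^2(\pi)$, set
\[
\omega_f(t)=\bE\big[(f(\xi_t)-f(\xi_0))^2\big]^{1/2},\qquad \cI(f)=\int_0^1\omega_f(t)^2\,\dd t .
\]
These quantities depend on $U$ alone.

\begin{theorem}\label{th:general}
Assume \A{A:base}. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The BPS is geometrically ergodic.
\item There are $C,\rho>0$ such that $\|P_tg-\tpi(g)\|_2\le Ce^{-\rho t}\|g\|_2$ for all $g\in L^2(\tpi)$ and $t\ge0$.
\item There is $C>0$ such that $\Var_\pi(f)\le C\,\cI(f)$ for all $f\in L^2(\pi)$.
\end{enumerate}
In particular, (i) and (ii) hold either for all pairs $(\lambda,\mu)$ or for none. When they hold, $V$ can be chosen in $L^2(\tpi)$, and $\pi$ satisfies \eqref{eq:P} as well as Cheeger's inequality
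\begin{equation}\label{eq:cheeger}
\Var_\pi(f)\le C\int|\nabla f|\,\dd\pi\qquad\text{for all $f\in C_b^1$ with }0\le f\le1 .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:pf-general}. Implications of the type (ii)$\Rightarrow$(i) are known \cite{RT,Mon}. The converse holds for reversible chains \cite{RR}, but fails for general Markov chains \cite{KM}. Our proof of (iii)$\Rightarrow$(ii) shows that the resolvent on the imaginary axis is controlled by what happens at frequency zero. For general non-reversible processes, a bound at frequency zero only controls time averages of the semigroup; see \cite{EL}.

Some questions are left open. Outside the cases covered by Theorem~\ref{th:explicit} and \cite{DBD,DGM}, we do not know whether the exceptional null set in \eqref{eq:ge} can be taken empty. We also do not know the best constants in \A{A:curv}(b) and Theorem~\ref{th:field}(b). Finally, for arbitrary $U$ we can turn (iii) into an explicit condition only when $d=1$ (Theorem~\ref{th:1d}).

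\section{Proofs of the main results}\label{sec:proofs}

Sections~\ref{sec:reversal}--\ref{sec:small} contain the tools for Theorem~\ref{th:general}, which is proved in Section~\ref{sec:pf-general}. Section~\ref{sec:test} explains how to check condition (iii). The other theorems follow.

\subsection{Time reversal and the generator}\label{sec:reversal}
The following symmetry, known as skew detailed balance (see for instance \cite{AL}), has a direct proof under \A{A:base}.

\begin{lemma}\label{lem:rev}
For each $t>0$, the paths $(\xi_s,\eta_s)_{s\le t}$ and $(\xi_{t-s},-\eta_{(t-s)-})_{s\le t}$ have the same law. In particular, $\zeta$ is stationary and $(\xi_0,\xi_t)$ is exchangeable.
\end{lemma}

\begin{proof}
A path with $k$ bounces, at times $s_1<\dots<s_k$, is determined by its initial point $(x,y)$ and by the durations $(t_0,\dots,t_k)$ of its linear pieces. With respect to $\dd x\,\sigma(\dd y)$ times the Lebesgue measure on the simplex $\{\sum t_i=t\}$, its density is
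\[
\exp\Big(-U(x)-\int_0^t\ps{\eta_s}{\nabla U(\xi_s)}_+\,\dd s\Big)\prod_{i=1}^k\ps{\eta_{s_i-}}{\nabla U(\xi_{s_i})}_+ .
\]
Since $\Refl(x,-\Refl(x,y))=-y$, the reversed path is of the same type, with parameters $(\xi_t,-\eta_t,t_k,\dots,t_0)$. This change of parameters preserves the reference measure. Indeed, for fixed durations, $(x,y)\mapsto(\xi_t,-\eta_t)$ is a composition of the maps $(x+t_iy,y)$, $(x,\Refl(x,y))$ and $(x,-y)$, each of which preserves $\dd x\,\sigma(\dd y)$ by Fubini's theorem. The density is also preserved, because $\ps{-\Refl(x,y)}{\nabla U(x)}=\ps{y}{\nabla U(x)}$ and
\[
U(x)+\int_0^t\ps{\eta_s}{\nabla U(\xi_s)}_+\,\dd s=U(\xi_t)+\int_0^t\ps{\eta_s}{\nabla U(\xi_s)}_-\,\dd s .\qedhere
\]
\end{proof}

A flight of speed $r$ is the time change $(\xi_{rt},r\eta_{rt})$. Hence the flight semigroup $(Q_t)$ on $\sE$ preserves $\tpi$. So does the operator $\Pi g(x)=\int g(x,y)\,\mu(\dd y)$, and therefore so does $P_t$. For bounded continuous $g$ we have $Q_tg\to g$ pointwise as $t\to0$, so $(Q_t)$ is a strongly continuous contraction semigroup on $L^2(\tpi)$. Let $T$ be its generator. Conditioning on $S_1$ shows that the generator of $(P_t)$ is $L=T+\lambda(\Pi-I)$, with the same domain.

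Call $g$ \emph{regular} if $g$ and $\nabla_xg$ are continuous. For such $g$, put
\[
\cT g=\ps{y}{\nabla_xg}+\ps{y}{\nabla U}_+\{g(x,\Refl(x,y))-g(x,y)\},\qquad \cA g=\cT g+\lambda(\Pi g-g).
\]
Dynkin's formula holds for the flight with $\cT$, and for the BPS with $\cA$ when $\sY$ is bounded \cite{Davis}. No growth condition is needed, since on a bounded time interval these processes stay in a compact set.

\subsection{The chain of refreshment positions}
If $Y_0\sim\mu$ independently of $X_0$, then $(X_{S_k})_{k\ge0}$ is a Markov chain with kernel
\[
Kf=\int_0^\infty\lambda e^{-\lambda t}\,\Pi Q_tf\,\dd t .
\]
By Lemma~\ref{lem:rev}, $K$ is self-adjoint on $L^2(\pi)$. Its Dirichlet form is
\begin{equation}\label{eq:dirichlet}
\cE(f)=\int f\,(f-Kf)\,\dd\pi=\frac12\int\mu(\dd y)\int_0^\infty\lambda e^{-\lambda t}\,\omega_f(|y|t)^2\,\dd t .
\end{equation}

\begin{lemma}\label{lem:compare}
The following hold for all $f\in L^2(\pi)$, with constants independent of $f$.
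\begin{enumerate}[label=(\alph*)]
\item $\omega_f(t)\le3\lceil t\rceil\,\cI(f)^{1/2}$ for all $t \geq 0$.
\item If $B$ is a ball and $\int_Bf\,\dd\pi=0$, then $\int_Bf^2\,\dd\pi\le C_B\,\cI(f)$.
\item $c\,\cI(f)\le\cE(f)\le C_\varepsilon\,\cI(f)+\varepsilon\Var_\pi(f)$ for every $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By stationarity, $\omega_f(t)\le\omega_f(s)+\omega_f(|t-s|)$. For $t\le1$, integrating over $s\in[0,1]$ gives $\omega_f(t)\le3\cI(f)^{1/2}$. The general case follows by subadditivity.

(b) Let $D$ be the diameter of $B$. A flight started in $B$ has no bounce before time $D$ with probability at least $c$. Moreover, under $x'=x+ty$, the measure $\dd t\,\sigma(\dd y)$ becomes a multiple of $|x'-x|^{1-d}\dd x'$. Hence
\[
\int_0^D\omega_f(t)^2\,\dd t\ge c\iint_{B\times B}(f(x)-f(x'))^2\,\pi(\dd x)\pi(\dd x'),
\]
and we conclude by (a).

(c) For $y\ne0$ and $a=\lambda/|y|$, the inner integral in \eqref{eq:dirichlet} is at least $ae^{-a}\cI(f)$. This gives the lower bound. For the upper bound, choose $r$ with $\mu(|y|>r)\le\varepsilon/2$. Use (a) when $|y|\le r$, and $\omega_f^2\le4\Var_\pi(f)$ otherwise.
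\end{proof}

\subsection{Small sets}\label{sec:small}
The next lemma is proved in \cite{DBD,DGM} under further assumptions on $U$ and $\mu$.

\begin{lemma}\label{lem:small}
There is a probability measure $\nu$ with the following property. For every bounded set $\mathsf C\subset\sE$ and every large enough $t$, there is $\varepsilon>0$ such that $P_t(z,\cdot)\ge\varepsilon\nu$ for all $z\in\mathsf C$.
\end{lemma}

\begin{proof}
Fix $0<r_1<r_2$ with $\mu(r_1\le|y|\le r_2)>0$, and $R$ such that $|x|+|y|\le R-1$ on $\mathsf C$. Let $s_0=(R+2)/r_1$ and $t\ge s_0+2$. We only keep the paths with $S_1\le1$ and $S_3\le t$, whose speeds $r=|Y_{S_1}|$ and $r'=|Y_{S_2}|$ lie in $[r_1,r_2]$, and which do not bounce before $S_3$. These paths stay in a fixed compact set, so the absence of bounces costs a factor that is bounded below.

Given $r$ and $r'$, the displacements $v=(S_2-S_1)Y_{S_1}$ and $v'=(S_3-S_2)Y_{S_2}$ are independent, with densities bounded below on bounded sets. With $w=v+v'$ we have
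\[
S_3-S_1=\phi_w(v):=|v|/r+|w-v|/r' .
\]
Let $|w|\le R$ and $e\in\mathbb S$. The function $\varrho\mapsto\phi_w(\varrho e)$ is $(2/r_1)$-Lipschitz, is at most $s_0$ at $\varrho=1$, and tends to infinity. The image under this function of the measure $\varrho^{d-1}\dd\varrho$ on $[1,\infty)$ therefore dominates $(r_1/2)\Leb$ on $[s_0,\infty)$. It follows that, given $S_1\le1$, the law of $(S_3-S_1,w)$ dominates $c\Leb$ on $[s_0,t]\times B(0,R)$.

Since $|X_{S_1}|\le R-1$, the law of $(S_3,X_{S_3})$ dominates $c\Leb$ on $[t-1,t]\times B(0,1)$, uniformly in $z\in\mathsf C$. The Markov property at $S_3$ gives the claim, with $\nu$ proportional to $\int_0^1(\Leb|_{B(0,1)}\otimes\mu)P_s\,\dd s$.
\end{proof}

\begin{lemma}\label{lem:harris}
Let $V:\sE\to[1,\infty]$ satisfy $\tpi(V)<\infty$ and $V(z)\to\infty$ as $|z|\to\infty$. Assume that $P_{t_0}V\le\gamma V+b$ for some $t_0,b>0$ and $\gamma\in(0,1)$, and that $P_tV\le CV$ for $t\le t_0$. Then \eqref{eq:ge} holds.
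\end{lemma}

\begin{proof}
The set $\{V<\infty\}$ is absorbing and has full measure. For every $k\ge1$ we have $P_{kt_0}V\le\gamma V+b/(1-\gamma)$. Fix $R>2b/(1-\gamma)^2$, and then $k$ so large that Lemma~\ref{lem:small} applies to $\{V\le R\}$ at time $kt_0$. Theorem~\ref{th:harris} gives \eqref{eq:ge} along the multiples of $kt_0$. The bound $P_sV\le C^kV$ for $s\le kt_0$ extends it to all times.
\end{proof}

\subsection{Proof of Theorem~\ref{th:general}}\label{sec:pf-general}

\emph{Proof of (iii)$\Rightarrow$(ii).} We work in the complex space of centered functions of $L^2(\tpi)$. By Theorem~\ref{th:GP}, it suffices to exclude the existence of real numbers $\alpha_k$ and unit vectors $g_k$ in the domain of $L$ with $(L-i\alpha_k)g_k\to0$. Suppose they exist, and put $f_k=\Pi g_k$. Since $T$ is dissipative,
\[
\lambda\|g_k-f_k\|_2^2\le-\operatorname{Re}\ps{(L-i\alpha_k)g_k}{g_k}\longrightarrow0 .
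\]
Hence $\|f_k\|_2\to1$ and $(T-i\alpha_k)g_k\to0$. As $\|Q_tg_k-e^{i\alpha_kt}g_k\|_2\le t\|(T-i\alpha_k)g_k\|_2$, we obtain
\begin{equation}\label{eq:phase}
\ps{Q_tf_k}{f_k}-e^{i\alpha_kt}\longrightarrow0\qquad\text{locally uniformly in }t\ge0 .
\end{equation}
Now $f_k$ depends on the position only, so $\ps{Q_tf_k}{f_k}$ is real by Lemma~\ref{lem:rev}. Thus $\sup_{t\le1}|\sin\alpha_kt|\to0$, which forces $\alpha_k\to0$. Integrating \eqref{eq:phase} against $\lambda e^{-\lambda t}\dd t$ then gives $\ps{Kf_k}{f_k}\to1$. But $f_k$ is centered, and (iii) with Lemma~\ref{lem:compare}(c) says that $K$ has a spectral gap. This is a contradiction.

\smallskip
\emph{Proof of (ii)$\Rightarrow$(i).} Choose $t_0$ such that $P_{t_0}$ has norm at most $1/2$ on the centered functions of $L^2(\tpi)$. Choose $h\ge1$ in $L^2(\tpi)$ tending to infinity at infinity, and put $b=4\|h\|_2$. Define an increasing sequence by
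\[
u_0=0,\qquad u_{k+1}=h+\tfrac32(P_{t_0}u_k-b)_+ .
\]
If $\|u_k\|_2\le b$, then $\tpi(u_k)\le b$, so $\|(P_{t_0}u_k-b)_+\|_2\le\|P_{t_0}u_k-\tpi(u_k)\|_2\le b/2$. Hence $\|u_{k+1}\|_2\le b$. The limit $u$ therefore satisfies $u\ge h$, $\|u\|_2\le b$ and, everywhere, $P_{t_0}u\le\frac23u+b$.

Let $V=t_0^{-1}\int_0^{t_0}P_su\,\dd s$. Then $V\ge1$, $\|V\|_2\le b$ and $P_{t_0}V\le\frac23V+b$. For $t\le t_0$ we have $P_tV\le V+P_{t_0}V\le(2+b)V$. On the event $\{S_1>t_0\}$, we have $|Y_s|=|y|$ and $|X_s|\ge|x|-t_0|y|$ for $s\le t_0$. Hence $V(z)\to\infty$ as $|z|\to\infty$, and Lemma~\ref{lem:harris} applies.

\smallskip
\emph{Proof of (i)$\Rightarrow$(iii).} Let $B$ be the unit ball, and let $\tau$ be the first time $S_k$, $k\ge1$, with $X_{S_k}\in B$. Consider the semigroup $H_tg(z)=\EE_z[g(Z_t)\1_{\tau>t}]$, and note that $q=\PP_{\tpi}(\tau\le1)>0$. By \eqref{eq:ge},
\[
H_{t+1}1\le P_tH_11\le1-q+Ce^{-\rho t}V,\qquad H_{t+1}V\le\tpi(V)+Ce^{-\rho t}V .
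\]
For $W=1+qV/(2\tpi(V))$ and $t$ large, this gives $H_{t+1}W\le(1-q/2)W$. So $\tau$ has an exponential tail under $\PP_{\tpi}$, and for some $\beta<1$,
\[
\PP_{\tpi}(\tau>S_k)\le\PP_{\tpi}\big(\tau>\tfrac k{2\lambda}\big)+\PP\big(S_k<\tfrac k{2\lambda}\big)\le C\beta^k .
\]
Let $K_B=\1_{B^c}K\1_{B^c}$. For bounded $f$, we get $|\ps{f}{K_B^kf}|\le C\|f\|_\infty^2\beta^k$ for all $k\geq1$. As $K_B$ is self-adjoint, the spectral measure of $f$ is carried by $[-\beta,\beta]$. By density, $K_B$ has norm at most $\beta$.

Now let $f\in L^2(\pi)$, and subtract a constant so that $\int_Bf\,\dd\pi=0$. Then
\[
(1-\beta)\|f\1_{B^c}\|_2^2\le\cE(f\1_{B^c})\le2\cE(f)+2\cE(f\1_B)\le2\cE(f)+4\|f\1_B\|_2^2 .
\]
By Lemma~\ref{lem:compare}(b) and (c), $\Var_\pi(f)\le\|f\|_2^2\le C_\varepsilon\cI(f)+C\varepsilon\Var_\pi(f)$, with $C$ independent of $\varepsilon$. Taking $\varepsilon$ small proves (iii).

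\smallskip
Finally, let $f\in C_b^1$. Since $|f(\xi_t)-f(\xi_0)|\le\int_0^t|\nabla f(\xi_s)|\,\dd s$, stationarity gives $\cI(f)\le\int|\nabla f|^2\dd\pi$. If $0\le f\le1$, it also gives $\cI(f)\le\int|\nabla f|\,\dd\pi$. So (iii) implies \eqref{eq:P} and \eqref{eq:cheeger}.\qed

\subsection{Test functions}\label{sec:test}
For a function $h$ on $\R^d\times\mathbb S$, write $\bar h(x)=\int h(x,y)\,\sigma(\dd y)$.

\begin{lemma}\label{lem:test}
Let $g$ and $h$ be bounded functions on $\R^d\times\mathbb S$, with $g$ regular, and let $f\in L^2(\pi)$.
\begin{enumerate}[label=(\alph*)]
\item If $\cT g=h$, then $\big|\int f\bar h\,\dd\pi\big|\le3\,\cI(f)^{1/2}\,(\|g\|_2+\|h\|_2)$.
\item If $\cT g\le h$, then $-\int f^2\bar h\,\dd\pi\le6\,\cI(f)^{1/2}\,\|f\|_2\,(\|g\|_\infty+\|h\|_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi=\pm f$ in case (a) and $\phi=f^2$ in case (b). By Dynkin's formula,
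\[
\bE\big[\phi(\xi_0)(g(\zeta_1)-g(\zeta_0))\big]\le\int_0^1\bE[\phi(\xi_0)h(\zeta_s)]\,\dd s .
\]
By stationarity, this can be rewritten as
\[
-\int\phi\bar h\,\dd\pi\le\bE\big[(\phi(\xi_1)-\phi(\xi_0))g(\zeta_1)\big]+\int_0^1\bE\big[(\phi(\xi_0)-\phi(\xi_s))h(\zeta_s)\big]\,\dd s .
\]
Conclude by the Cauchy--Schwarz inequality and Lemma~\ref{lem:compare}(a). In case (b), use $\bE|f^2(\xi_s)-f^2(\xi_0)|\le2\|f\|_2\,\omega_f(s)$.
\end{proof}

For $g(x,y)=\ps{y}{F(x)}$ with $F$ a $C^1$ vector field, we have
\begin{equation}\label{eq:Tg}
\cT g=\ps{y}{\nabla F\,y}-2\ps{y}{\n}_+^2\ps{F}{\nabla U}.
\end{equation}
The $\sigma$-average of $\ps{y}{\nabla F\,y}$ is $\dv F/d$, and that of $2\ps{y}{\n}_+^2$ is $1/d$ where $\nabla U\ne0$.

\subsection{Proof of Theorem~\ref{th:poincare}}\label{sec:pf-poincare}
Necessity is part of Theorem~\ref{th:general}. Assume \eqref{eq:P}, and let $\cL=\Delta-\ps{\nabla U}{\nabla}$. For $u\in C_c^\infty$, put
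\[
G^2=\int|\nabla u|^2\,\dd\pi,\qquad H^2=\int\sum_{i,j}(\partial_{ij}u)^2\,\dd\pi .
\]
Since $G^2=-\int u\,\cL u\,\dd\pi$, \eqref{eq:P} gives $G\le C\|\cL u\|_2$. We claim that $H\le C\|\cL u\|_2$ as well. For $U\in C^2$, Bochner's identity reads
\[
\|\cL u\|_2^2=H^2+\int\ps{\nabla u}{\nabla^2U\,\nabla u}\,\dd\pi .
\]
Under \A{A:curv}(a), apply it to mollifications of $U$, which converge in $C^1_{\rm loc}$. This gives $H^2\le\|\cL u\|_2^2+\Lambda G^2$, and the claim follows. Under \A{A:curv}(b), let $N^2=\int|\nabla U|^2|\nabla u|^2\dd\pi$. An integration by parts gives
\[
N^2=\int\dv\big(|\nabla u|^2\nabla U\big)\,\dd\pi\le d\theta N^2+d\Lambda G^2+2NH ,
\]
so $N\le2H/(1-d\theta)+CG$. Bochner's identity gives $H^2\le\|\cL u\|_2^2+\theta N^2+\Lambda G^2$. The bound on $\theta$ is equivalent to $2\sqrt\theta<1-d\theta$, so the term in $H^2$ on the right can be absorbed. This proves the claim.

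Take $g=\ps{y}{\nabla u}$ and $h=\cT g$. By \eqref{eq:Tg}, $\bar h=\cL u/d$ and $|h|\le\|\nabla^2u\|+2|\Delta u-\cL u|$. Hence $\|g\|_2+\|h\|_2\le C\|\cL u\|_2$, and Lemma~\ref{lem:test}(a) gives
\[
\Big|\int f\,\cL u\,\dd\pi\Big|\le C\,\cI(f)^{1/2}\,\|\cL u\|_2 .
\]
Condition (iii) follows once we know that $\cL(C_c^\infty)$ is dense among the centered functions of $L^2(\pi)$. Let $\psi\in L^2(\pi)$ be orthogonal to this space. Then $v=\psi e^{-U}\in L^2_{\rm loc}$ solves $\Delta v=-\dv(v\nabla U)$, so $v$ and $\psi$ belong to $H^1_{\rm loc}$. Testing with $\chi^2\psi$ for a cutoff function $\chi$ gives $\int\chi^2|\nabla\psi|^2\dd\pi\le4\int\psi^2|\nabla\chi|^2\dd\pi$. Letting $\chi\uparrow1$ shows that $\psi$ is constant.\qed

\subsection{Proof of Theorem~\ref{th:field}}\label{sec:pf-field}
By \A{A:field}, there are $c_0>0$ and a ball $B$ such that $\ps{F}{\nabla U}\ge\dv F+c_0$ outside $B$. In particular, $\ps{F}{\nabla U}$ is bounded below. Let $M=c_0+\|\dv F\|_\infty$, $g=\ps{y}{F}$ and
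\[
h=\ps{y}{\nabla F\,y}-2\ps{y}{\n}_+^2\min(\ps{F}{\nabla U},M).
\]
Then $g$ and $h$ are bounded, $\cT g\le h$ by \eqref{eq:Tg}, and $\bar h\le-c_0/d+C\1_B$. If $\int_Bf\,\dd\pi=0$, Lemmas~\ref{lem:test}(b) and~\ref{lem:compare}(b) give
\[
\frac{c_0}d\|f\|_2^2\le C\int_Bf^2\,\dd\pi+C\,\cI(f)^{1/2}\|f\|_2\le C\,\cI(f)+C\,\cI(f)^{1/2}\|f\|_2 .
\]
This implies (iii), hence geometric ergodicity.

In case (a), take $F=x/\sqrt{1+|x|^2}$. If $U$ is convex, the integrability of $e^{-U}$ forces $U(x)\ge c|x|-C$, and $\ps{x}{\nabla U(x)}\ge U(x)-U(0)$; so (a) holds. In case (b), take $F=\nabla U/|\nabla U|^2$ outside a large ball, with any $C^1$ extension. There $\ps{F}{\nabla U}=1$ and $\nabla F=(I-2\n\n^\top)\nabla^2U/|\nabla U|^2$. Hence $\|\nabla F\|=\|\nabla^2U\|/|\nabla U|^2$ and $\limsup\dv F<1$.\qed

\subsection{Proof of Theorem~\ref{th:explicit}}\label{sec:pf-explicit}
After a linear time change, we may assume $\max_\sY|y|=1$.

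\emph{Proof of (a).} Let $\|\nabla^2U\|\le\Lambda$. By \eqref{eq:P}, $\int e^{\varepsilon|x|}\dd\pi<\infty$ for some $\varepsilon>0$ \cite[Proposition~4.4.2]{BGL}. Also $U\le U(x)+\Lambda/2$ on half of the ball $B(x,1)$. These two facts give $U(x)\ge\varepsilon|x|-C$. Constant factors being irrelevant, we work with $V=e^{\kappa U}$, where $\kappa\le1/4$. It is $\tpi$-integrable and tends to infinity.

\emph{Step 1: growth of $V$.} We use a function similar to one from the annealing analysis of \cite{DGM}. Let $\varphi\in C^1(\R)$ be nondecreasing, equal to $1$ on $(-\infty,0]$ and to $2$ on $[1,\infty)$. Put $\vartheta=\ps{y}{\nabla U}$ and $G=e^{U/2}\varphi(\vartheta)$. Then
\[
e^{-U/2}\cA G\le\tfrac12\vartheta\varphi(\vartheta)+\vartheta_+(1-\varphi(\vartheta))+\Lambda\|\varphi'\|_\infty+\lambda\le A:=1+\Lambda\|\varphi'\|_\infty+\lambda .
\]
Thus $\cA G\le AG$. By Gr\"onwall's and Jensen's inequalities,
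\begin{equation}\label{eq:growth}
P_te^{U/2}\le2e^{At}e^{U/2},\qquad P_tV\le2e^{2\kappa At}V .
\end{equation}

\emph{Step 2: decay from a spread-out law.} By Theorems~\ref{th:poincare} and~\ref{th:general}, (ii) holds with some rate $\rho$. Let $p=1/\kappa$ and let $p'$ be its conjugate exponent. By Riesz--Thorin interpolation with $L^\infty$, the operator $g\mapsto P_tg-\tpi(g)$ has norm at most $Ce^{-2\kappa\rho t}$ on $L^p(\tpi)$.

Fix $x$, and let $\nu$ be a sub-probability measure carried by $B(x,2)\times\sY$, with $\dd\nu/\dd\tpi\le Ce^{U(x)}$. Then $\|\dd\nu/\dd\tpi\|_{p'}\le CV(x)$. As the speed is at most $1$, we have $\nu P_tV=\nu P_t(V\1_{B_t})$ with $B_t=B(x,t+2)$. Moreover $\|V\1_{B_t}\|_p^p=\Leb(B_t)$. H\"older's inequality gives
\begin{equation}\label{eq:spread}
\nu P_tV\le\tpi(V)+C(1+t)^de^{-2\kappa\rho t}V(x).
\end{equation}

\emph{Step 3: good flights.} For $k\ge1$, let $\Gamma_k$ be the event that
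\[
|Y_{S_k}|\ge\tfrac12,\qquad\ps{Y_{S_k}}{\nabla U(X_{S_k})}\le0,\qquad 1\le S_{k+1}-S_k\le2,
\]
and that there is no bounce between $S_k$ and $S_{k+1}$. Condition on $S_k$ and on the path before $S_k$. Along such a flight the bounce rate is at most $2\Lambda$. So $\Gamma_k$ has conditional probability at least some constant $q>0$. Let $\Omega_s$ be the event that no $\Gamma_k$ with $S_k\le s$ occurs. Then, with $k=\lceil\lambda s/2\rceil$,
\[
\PP_z(\Omega_s)\le(1-q)^k+\PP(S_k>s)\le Ce^{-\gamma s},
\]
where $C$ and $\gamma>0$ depend neither on $z$ nor on $\kappa$. On $\Gamma_k$, the displacement has length in $[1/2,2]$ and a bounded Lebesgue density, and $U(X_{S_{k+1}})\le U(X_{S_k})+2\Lambda$. The conditional law of $Z_{S_{k+1}}$, restricted to $\Gamma_k$, is therefore a measure $\nu$ as in Step~2, with $x=X_{S_k}$.

\emph{Step 4: drift.} Let $t\ge s+2$. By the Markov property,
\[
P_tV(z)\le\EE_z[V(Z_t)\1_{\Omega_s}]+\sum_{k\ge1}\EE_z\big[\1_{S_k\le s}\1_{\Gamma_k}P_{t-S_{k+1}}V(Z_{S_{k+1}})\big].
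\]
By H\"older's inequality and \eqref{eq:growth}, the first term is at most $Ce^{2\kappa At-\gamma s/2}V(z)$. In the sum, \eqref{eq:growth} gives $P_{t-S_{k+1}}V\le2e^{2\kappa A(s+2)}P_{t-s-2}V$. We then apply \eqref{eq:spread}, and use
\[
\EE_z\sum_{k\ge1}\1_{S_k\le s}V(X_{S_k})=\lambda\int_0^sP_uV(z)\,\dd u\le2\lambda se^{2\kappa As}V(z).
\]
Taking $s=\delta t$, we obtain, with $C$ independent of $t$,
\[
P_tV\le C\Big(e^{(2\kappa A-\gamma\delta/2)t}+(1+t)^{d+1}e^{2\kappa(2A\delta-\rho(1-\delta))t}\Big)V+C_t .
\]
Choose $\delta\in(0,1)$ with $2A\delta<\rho(1-\delta)$, and let $\kappa<\gamma\delta/(4A)$. For $t$ large, $P_tV\le V/2+C_t$. Lemma~\ref{lem:harris} and \eqref{eq:growth} conclude the proof.

\smallskip
\emph{Proof of (b).} Write $\hat x=x/|x|$ and $p=\ps{y}{\hat x}$. Choose $c_0\in(0,1)$ and $R>0$ such that $|\nabla U|\ge c_0$ and $\ps{\hat x}{\n}\ge c_0$ for $|x|\ge R$. Let $\chi:[-1,1]\to[0,1]$ be smooth, with $\chi=0$ on $[-1,1-c_0^2/8]$ and $\chi(1)=1$. Then $\bar\chi=\int\chi(y_1)\,\mu(\dd y)>0$. If $\chi(p)>0$, then $|y-\hat x|\le c_0/2$, so $\ps{y}{\n}\ge c_0/2$.

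Put $\varphi(p)=p/\lambda-\beta\chi(p)$, where $0<\beta\le c_0^4/(8\lambda^2)$ is so small that $\varphi'\ge1/(2\lambda)$. Let $W$ be a positive regular function equal to $\exp(\kappa|x|+\kappa\varphi(p))$ for $|x|\ge R$, with $\kappa\le\lambda$. For $|x|>R$, we bound the three contributions to $\cA W/(\kappa W)$.
\begin{itemize}
\item Transport contributes at most $p+C/|x|$.
\item Refreshment contributes at most $-p+\lambda\beta(\chi(p)-\bar\chi)+C\kappa$.
\item Bounces occur at rate at least $c_0\ps{y}{\n}_+$, and each one lowers $\varphi(p)$ by at least $c_0\ps{y}{\n}/\lambda$. Since $e^{-u}-1\le-u/2$ on $[0,1]$, they contribute at most $-c_0^2\ps{y}{\n}_+^2/(2\lambda)$, which is at most $-\lambda\beta\chi(p)$.
\end{itemize}
The sum is at most $-\lambda\beta\bar\chi+C\kappa+C/|x|$. For small $\kappa$ we thus have $\cA W\le-cW+C$ on $\sE$, and so $P_tW\le e^{-ct}W+C$. The function $W$ is comparable to $e^{\kappa|x|}$, which is $\pi$-integrable for $\kappa<c_0^2$ because $\ps{\hat x}{\nabla U}\ge c_0^2$. Lemma~\ref{lem:harris} applies.\qed

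\section{Miscellaneous}\label{sec:misc}

\subsection{The one-dimensional case}
For $d=1$ and $\mu=\sigma$, the BPS is the zig-zag process. It is known to be geometrically ergodic when $\operatorname{sgn}(x)U'(x)$ is bounded below by a positive constant at infinity \cite{BR}. The exact condition is the following.

\begin{theorem}\label{th:1d}
Assume \A{A:base} and $d=1$. The BPS is geometrically ergodic if and only if
\[
\sup_{x>0}\ \pi([x,\infty))\int_0^x(1+|U'|)e^{U}<\infty\quad\text{and}\quad\sup_{x<0}\ \pi((-\infty,x])\int_x^0(1+|U'|)e^{U}<\infty .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:muck}, the condition is equivalent to the inequality
\begin{equation}\label{eq:weighted}
\Var_\pi(f)\le C\int\frac{f'^2}{1+|U'|}\,\dd\pi
\end{equation}
for all $f\in C^1$ with compactly supported derivative. We show that \eqref{eq:weighted} is equivalent to (iii).

Assume \eqref{eq:weighted}. Let $f$ be continuous, compactly supported and centered. Such functions are dense among the centered functions, and $\cI$ is continuous on $L^2(\pi)$. The function $j(x)=e^{U(x)}\int_{-\infty}^xfe^{-U}$ has compact support and satisfies $j'-U'j=f$. Let $\psi$ and $k$ be the centered primitives of $(1+|U'|)j$ and $|U'|j$, and put $J^2=\int(1+|U'|)j^2\,\dd\pi$. By \eqref{eq:weighted}, $\|\psi\|_2+\|k\|_2\le CJ$. Also
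\[
J^2=\int\psi'j\,\dd\pi=-\int\psi f\,\dd\pi\le CJ\|f\|_2 .
\]
So $g=k+yj$ satisfies $\|g\|_2\le C\|f\|_2$, and $\cT g=y(k'-|U'|j)+j'-U'j=f$. Lemma~\ref{lem:test}(a) gives $\|f\|_2\le C\cI(f)^{1/2}$, which is (iii).

For the converse we use a forward--backward martingale decomposition in the spirit of \cite{LZ}. Let $\phi=f'/(1+|U'|)$ and $t\le1$. Let $N$ be the sum of $\eta_{s-}\phi(\xi_s)$ over the bounce times $s\le t$. This sum is unchanged by the reversal of Lemma~\ref{lem:rev}. Compensating it forwards and backwards in time gives
\[
M=N-\int_0^t(\eta_sU'(\xi_s))_+\,\eta_s\phi(\xi_s)\,\dd s,\qquad\hat M=N+\int_0^t(\eta_sU'(\xi_s))_-\,\eta_s\phi(\xi_s)\,\dd s .
\]
These two variables have the same law, and $\bE M^2=\frac t2\int|U'|\phi^2\,\dd\pi$. Moreover,
\[
f(\xi_t)-f(\xi_0)=\int_0^t\eta_s\phi(\xi_s)\,\dd s+\hat M-M .
\]
Hence $\cI(f)\le3\int(1+|U'|)\phi^2\,\dd\pi$, and (iii) implies \eqref{eq:weighted}.
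\end{proof}

For example, let $U(x)=\sqrt{1+x^2}+\sin(x^2)$, up to a constant. This is a bounded perturbation of a convex potential, so $\pi$ satisfies \eqref{eq:P} and \eqref{eq:cheeger}. However, the first product in Theorem~\ref{th:1d} grows linearly in $x$, so the BPS is not geometrically ergodic. Thus no property of $\pi$ that is stable under bounded perturbations of $U$ can characterize geometric ergodicity for all potentials.

\subsection{Proof of Proposition~\ref{prop:counter}}\label{sec:counter}
We build a tube with narrow necks, tuned so that \eqref{eq:P} holds and \eqref{eq:cheeger} fails. Let $m=d-1$, $a=(m-\frac12)^{1/2}$ and $b=1/a$. Note that $a=(m-\frac12)b$.

\emph{Construction.} By mollifying a piecewise linear function with deeper and deeper teeth, we can find a smooth $\ell:\R\to(-\infty,0]$ with the following properties:
\begin{itemize}
\item $|\ell'|\le b$ and $|\ell''|\le b^2$;
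\item $\ell$ vanishes on $(-\infty,2]$ and on infinitely many disjoint unit intervals of $\R_+$;
\item $\ell'=b$ on intervals $[\tau_k,\tau_k']$ with $\ell(\tau_k)\to-\infty$ and $\inf_k\ell(\tau_k')>-\infty$.
\end{itemize}
The map $\tau\mapsto s=\int_0^\tau e^\ell$ is a diffeomorphism of $\R$. Put $w(s)=e^{\ell(\tau)}$. Then $w'=\ell'$ and $ww''=\ell''$. So $0<w\le1$, $|w'|\le b$ and $|ww''|\le b^2$, and $w=1$ on $(-\infty,2]$. Moreover, $w'=b$ on intervals $[s_k,s_k']\subset[2,\infty)$ with $w(s_k)\to0$ and $\inf_kw(s_k')>0$.

Let $W$ be smooth, with $W'=-a$ on $(-\infty,-1]$ and $W'=a/w$ on $[1,\infty)$. Up to an additive constant, define
\[
U(s,z)=W(s)+\frac{|z|^2}{2w(s)^2},\qquad(s,z)\in\R\times\R^m .
\]

\emph{Bounds on the derivatives.} Let $s\ge1$, $u=z/w$ and $v=b^2|u|^2$. We have
\[
w\nabla U=(a-|u|^2w',\,u),\qquad
w^2\nabla^2U=\begin{pmatrix}-aw'+|u|^2(3w'^2-ww'')&-2w'u^\top\\-2w'u&I\end{pmatrix}.
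\]
Therefore
\begin{gather*}
w^2|\nabla U|^2=a^2\big[(1-vw'/b)^2+v\big]\ge\tfrac34a^2\max(1,v),\\
w^2\|\nabla^2U\|\le1+4v+2\sqrt v\le7\max(1,v).
\end{gather*}
So $|\nabla U|$ is bounded below, and $\|\nabla^2U\|/|\nabla U|^2\le10/a^2=20/(2d-3)$. For $s\le-1$, we have $\|\nabla^2U\|=1$ and $|\nabla U|\ge a$. For $|s|\le1$, the Hessian is bounded and $|\nabla U|\ge|z|$. The stated bounds follow.

\emph{The Poincar\'e inequality.} The marginal density of $s$ is $p\propto w^me^{-W}$. Let $q=p/w$. On $[1,\infty)$,
\[
(\log q)'=\frac{(m-1)w'-a}{w}\le-\frac b{2w}.
\]
Hence $1/p\le\frac2b(1/q)'$ and $p\le-\frac2bq'$. So $\int_1^s1/p\le2/(bq(s))$ and $\int_s^\infty p\le2q(s)/b$. The left tail of $p$ is exponential. Thus $e^{-U}$ is integrable and, by Theorem~\ref{th:muck}, $p$ satisfies a Poincar\'e inequality.

Under $\pi$, the variable $u=z/w(s)$ is a standard Gaussian vector independent of $s$. For $f\in C_b^1$, let $\bar f(s)=\EE f(s,w(s)u)$, where the expectation is over $u$. By the Cauchy--Schwarz inequality,
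\[
\bar f'(s)^2=\big(\EE[\partial_sf+w'\ps{u}{\nabla_zf}]\big)^2\le(1+mb^2)\,\EE|\nabla f|^2 .
\]
Conditioning on $s$ and using the Gaussian Poincar\'e inequality, we obtain
\[
\Var_\pi(f)\le\int w^2|\nabla_zf|^2\,\dd\pi+\Var_p(\bar f)\le C\int|\nabla f|^2\,\dd\pi .
\]

\emph{Failure of Cheeger's inequality.} On $[s_k,s_k']$ we have $(\log p)'=(mb-a)/w=w'/(2w)$, so $p$ is proportional to $w^{1/2}$ there. Hence, for large $k$,
\[
\pi(s>s_k)\ge\int_{s_k}^{s_k'}p\ge c\,p(s_k)\,w(s_k)^{-1/2}.
\]
On the other hand, \eqref{eq:cheeger} applied to approximations of $\1_{s>s_k}$ would give $\pi(s>s_k)\le Cp(s_k)$. This is impossible, since $w(s_k)\to0$. By Theorem~\ref{th:general}, the BPS is not geometrically ergodic.\qed

\section*{Appendix. Classical results used in the proofs}

\begin{theorem}[Harris; {\cite[Theorem~1.2]{HM}}]\label{th:harris}
Let $P$ be a Markov kernel, and let $V\ge1$ be a finite function with $PV\le\gamma V+b$, where $\gamma\in(0,1)$. Assume that there are $R>2b/(1-\gamma)$, $\varepsilon>0$ and a probability measure $\nu$ such that $P(z,\cdot)\ge\varepsilon\nu$ whenever $V(z)\le R$. Then $P$ has a unique invariant probability measure $\nu_*$, and $\|P^k(z,\cdot)-\nu_*\|_V\le C\beta^kV(z)$ for some $\beta<1$.
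\end{theorem}

\begin{theorem}[Gearhart--Pr\"uss; {\cite[Theorem~V.1.11]{EN}}]\label{th:GP}
Let $L$ generate a strongly continuous contraction semigroup on a complex Hilbert space. Assume that $\|(L-i\alpha)g\|\ge c\|g\|$ for all real $\alpha$ and all $g$ in the domain of $L$. Then $\|e^{tL}\|\le Ce^{-\rho t}$ for some $\rho>0$.
\end{theorem}

The cited statement asks for a bounded resolvent on $\{\operatorname{Re}z>0\}$. Here the bound $2/c$ follows from the hypothesis when $\operatorname{Re}z<c/2$, and from contractivity otherwise.

\begin{theorem}[Muckenhoupt; \cite{Muck,BG}]\label{th:muck}
Let $p$ be a probability density on $\R$, and let $p$ and $r$ be positive and continuous. The inequality $\Var_p(f)\le C\int f'^2r\,\dd x$ holds for all bounded $f\in C^1$, or equivalently for those with compactly supported derivative, if and only if
\[
\sup_{x>0}\int_x^\infty p\int_0^x\frac1r<\infty\qquad\text{and}\qquad\sup_{x<0}\int_{-\infty}^xp\int_x^0\frac1r<\infty .
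\]
\end{theorem}

\end{document}
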